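\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
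\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Viscous flow past a body with large periodic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes flow past a translating body whose shape changes periodically, with no restriction on the amplitude of the deformation. For small force and boundary velocity we obtain a unique strong time-periodic solution with the decay of the Oseen fundamental solution. The smallness condition does not degenerate when the mean velocity tends to zero or the period tends to infinity. For data of any size with small or vanishing boundary flux, we construct a suitable weak time-periodic solution. If the mean velocity is non-zero, every such solution is regular far from the body and has the same sharp decay. No Serrin-type condition is required.
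\end{abstract}

\section{Introduction}

Let a viscous incompressible fluid fill the space around a body that changes its shape with period $T$ and travels with mean velocity $\kappa e_1$. In a frame moving with this velocity the body stays in a fixed ball, and the flow is governed by
\begin{equation}\label{NS}
\pd_tu-\mu\Delta u-\kappa\pd_1u+u\cdot\nabla u+\nabla\fp=f,\quad \dv u=0\quad\text{in }\Omega_t,\qquad u|_{\Gamma_t}=h,\qquad \lim_{|x|\to\infty}u=0.
\end{equation}
Here $\Omega_t$ is the fluid domain, $\Gamma_t$ is its boundary, and $\mu>0$ is the viscosity. The force $f$ and the boundary velocity $h$ are given. We look for time-periodic solutions and for their behavior at large distances.

Periodic weak solutions in moving domains were constructed by Morimoto~\cite{Mor} and by Miyakawa and Teramoto~\cite{MT} in the bounded case, and by Salvi~\cite{Sal} in the exterior case. Galdi and Silvestre~\cite{GS} treated a moving rigid body. For a rigid body and small data, solutions with pointwise decay are due to Galdi and Sohr~\cite{GSo}, Galdi~\cite{Gal21} and Hishida~\cite{His}; the solutions in \cite{Gal21} have the sharp wake decay of the velocity. Building on \cite{EKS}, Eiter and Shibata~\cite{ES} obtained strong solutions for a deforming body. They assume that the deformation is small. Their pointwise result for $\kappa\ne0$ needs data of size $\varepsilon|\kappa|^{2\delta}$ with $\delta<1/4$, and it gives the wake factor with exponent $\delta$, whereas the Oseen tensor has exponent $1$. The deformation is also small in the work of Galdi, Muha and Rado\v sevi\'c~\cite{GMR} on self-propulsion, and in that of Farwig and Tsuda~\cite{FT}, who treat $\kappa=0$ with coordinate changes that need not be compactly supported.

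For steady flow with $\kappa\ne0$, Babenko~\cite{Bab} showed that every solution with finite Dirichlet integral decays like the Oseen tensor, whatever its size; see also \cite[Chapter X]{Gal}. Time-periodic versions were proved by Galdi and Kyed~\cite{GK}, Eiter~\cite{Eit21} and Eiter and Galdi~\cite{EG}. They assume an additional integrability condition of Serrin type, which weak solutions for large data are not known to satisfy; see also \cite{Eit22}. The effect of a time-dependent boundary flux on the far field was found by Eiter and Silvestre~\cite{ESi}.

In this article we prove the following.
\begin{itemize}
\item For deformations of any amplitude and small $f$, $h$, there is a unique strong periodic solution, and $u$ and $\nabla u$ decay like the Oseen tensor and its gradient. The threshold is uniform for bounded $\kappa$, including $\kappa=0$, and for large periods (Theorem~\ref{thm:strong}).
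\item For $f$, $h$, $\kappa$ and deformations of any size, there is a periodic weak solution that satisfies the local energy inequality, provided the boundary flux is small (Theorem~\ref{thm:weak}).
\item For $\kappa\neq0$, every such weak solution has the sharp decay and an asymptotic expansion (Theorem~\ref{thm:far}). Thus Babenko's theorem holds for periodic flow without a Serrin-type condition. To our knowledge, this is new even for a rigid body.
\end{itemize}
In particular, every smooth periodic motion with no-slip conditions is covered if the viscosity is large, and for every viscosity if the body keeps its volume. Remark~\ref{rem:limits} lists what we do not prove.

A large deformation is not a perturbation of a fixed domain, so we use maximal regularity only on short time intervals. Bounds that are uniform in time come from an energy estimate on a long time window and a large ball. Its error terms are controlled by the fundamental solution and can be absorbed. For large data, the $\varepsilon$-regularity theorem of Caffarelli, Kohn and Nirenberg~\cite{CKN} applies near spatial infinity. Then we use, as Galdi does in the steady case, that the Dirichlet integral is small outside a large ball. The anisotropic convolution estimates, which are of the kind studied by Farwig~\cite{Far}, all follow from a triangle inequality for the wake weight.

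Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:ref} describes the motion and the function spaces. The results are stated in Section~\ref{sec:main}. We treat the linear problem in Section~\ref{sec:lin}, existence for \eqref{NS} in Section~\ref{sec:nonlin}, and the decay of weak solutions in Section~\ref{sec:far}.

\section{Notation}\label{sec:not}

By a reflection we may assume $\kappa\ge0$. The substitution $u(x,t)=\mu u'(x,\mu t)$, $\fp(x,t)=\mu^2\fp'(x,\mu t)$ reduces \eqref{NS} to the case $\mu=1$. Except in Corollary~\ref{cor}, we therefore take
\[
\mu=1,\qquad 0\le\kappa\le\kappa_0,\qquad \CL:=\pd_t-\Delta-\kappa\pd_1,
\]
where $\kappa_0>0$ is arbitrary. We write $L_q$ and $H^k_q$ for Lebesgue and Sobolev spaces, $\|\cdot\|_q$ for the spatial $L_q$ norm, $B_r=\{|x|<r\}$ and $E(x)=-1/(4\pi|x|)$. Periodic functions are regarded as functions on $\T=\R/T\mathbb Z$. Their time mean is $u_S$, and $u_\perp=u-u_S$.

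Let $d(x)$ be the distance from $x$ to the half-line $\{-te_1\mid t\ge0\}$, and let $s(x)=|x|+x_1$. Then $d^2/2\le|x|s\le 2d^2$. Since $d$ is subadditive,
\begin{equation}\label{tri}
\omega(x):=|x|+\kappa\, d(x)^2\qquad\text{satisfies}\qquad \omega(x+y)\le2\omega(x)+2\omega(y).
\end{equation}
For $\lambda>0$ and $j\ge0$ we set
\[
\ell(\lambda)=\frac{\lambda}{\sqrt{1+\kappa\lambda}},\qquad \gamma_j(\lambda)=\frac1{\lambda\,\ell(\lambda)^j},\qquad k_j=\gamma_j(\omega),\qquad w_j=\gamma_j(1+\omega).
\]
The $\gamma_j$ are decreasing, and $\sqrt2\,\ell(\lambda)\le\ell(2\lambda)\le2\ell(\lambda)$. With constants depending only on $\kappa_0$,
\begin{equation}\label{weights}
w_0\simeq\frac1{(1+|x|)(1+\kappa s(x))},\qquad w_1\simeq\frac{(1+\kappa|x|)^{1/2}}{(1+|x|)^2(1+\kappa s(x))^{3/2}} .
\end{equation}
These are the decay rates of the steady Oseen tensor and its gradient. In particular, $|\nabla^{1+j}E|\le Cw_j$ for $|x|\ge1$ and $j=0,1$.

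Fix $\zeta_1\in C_0^\infty(B_2)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ near $\overline{B_1}$. Put $\zeta_r=\zeta_1(\cdot/r)$ and $A_r=\{r<|x|<2r\}$. Let $\mathbb B_r$ be the Bogovski\u\i{} operator on $A_r$, obtained from $\mathbb B_1$ by scaling; see \cite[Section III.3]{Gal}. If $v$ is solenoidal for $|x|>r$ and has zero flux through spheres, then
\[
\CC_rv:=(1-\zeta_r)v+\mathbb B_r[\nabla\zeta_r\cdot v]
\]
is solenoidal in $\R^3$, vanishes in $B_r$, and equals $v$ outside $B_{2r}$. If $\bar\fp$ is the mean of $\fp$ over $A_r$, then
\begin{equation}\label{cut}
\begin{aligned}
\CL\,\CC_rv+\nabla\big((1-\zeta_r)(\fp-\bar\fp)\big)&=(1-\zeta_r)(\CL v+\nabla\fp)+\CR_r(v,\fp),\\
\operatorname{supp}\CR_r(v,\fp)\subset\overline{A_r},\qquad\|\CR_r(v,\fp)\|_q&\le C_{r,q}\|(v,\nabla v,\pd_tv,\nabla\fp)\|_{L_q(A_r)}\quad(1<q<\infty).
\end{aligned}
\end{equation}

\section{Formulation on a reference domain}\label{sec:ref}

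The reference body $\CB\subset B_R$, $R\ge1$, is the closure of a smooth bounded domain that contains the origin and has connected boundary $\Gamma$. Let $\Omega=\R^3\setminus\CB$. The motion is a smooth family $(\Phi_t)_{t\in\R}$ of diffeomorphisms of $\R^3$ with $\Phi_t(y)=y$ for $|y|\ge R$ and
\begin{equation}\label{M}
\sup_{t\in\R}\big(\|\Phi_t-\mathrm{id}\|_{C^4}+\|\Phi_t^{-1}-\mathrm{id}\|_{C^4}+\|\pd_t\Phi_t\|_{C^1}\big)\le M .
\end{equation}
\emph{The number $M$ need not be small}, and we assume periodicity only where we say so. As in \cite{ES}, the oscillating part of the translation is included in $\Phi$. We set $\Omega_t=\Phi_t(\Omega)$, $\Gamma_t=\Phi_t(\Gamma)$ and $Q=\{(x,t)\mid x\in\Omega_t\}$. The no-slip condition reads $h(\Phi_t(y),t)=\pd_t\Phi_t(y)+\kappa e_1$. Fields that vanish on $\Gamma_t$ are extended by zero.

Vector fields are moved by the Piola transform
\[
(\Theta_*v)\circ\Theta=(\det\nabla\Theta)^{-1}(\nabla\Theta)\,v ,
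\]
which preserves solenoidality and fluxes; compare \cite{IW}.

For an interval $J$, let $L_{p,q}(J)$ have the norm $(\int_J\|f(t)\|_{L_q(\Omega_t)}^p\dd t)^{1/p}$, and put
\[
\|u\|_{\E_{p,q}(J)}=\|(\pd_tu,u,\nabla u,\nabla^2u)\|_{L_{p,q}(J)} .
\]
We now fix $2\le p<\infty$ and $3<q<\infty$. With suprema over all intervals $J$ of length one, we define
\[
\|f\|_\ul=\sup_J\|f\|_{L_{p,q}(J)},\qquad \|u\|_\E=\sup_J\|u\|_{\E_{p,q}(J)},\qquad [g]_r(x)=\sup_J\|g(x,\cdot)\|_{L_r(J)} .
\]
Solutions, forces and boundary data are measured by
\begin{align*}
\|u\|_\X&=\|u\|_\E+\sup_{|x|>R}\Big(\frac{[u]_\infty}{w_0}+\frac{[\nabla u]_p}{w_1}\Big),\\
\|f\|_\Y&=\|f\|_\ul+\inf_F\sup_{|x|>R}\Big(\frac{[F]_\infty}{w_0^2}+\frac{[f]_p}{w_0w_1}\Big),\qquad
\|h\|_\HH=\sup_J\|\hat h\|_{H^1_p(J;W^{2-1/q}_q(\Gamma))}.
\end{align*}
Here $\hat h(t)=(\Phi_t^{-1})_*h(t)$, and the infimum is over all $F$ with $f=\dv F$ for $|x|>R$. If $f$ is supported in $B_R$, then $\|f\|_\Y=\|f\|_\ul$. The flux of $h$ is $\varphi(t)=\int_{\Gamma_t}h\cdot n\dd S$, where $n$ points into the fluid. For no-slip data it is the time derivative of the volume of the body.

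Unless stated otherwise, constants depend only on $\CB,R,M,p,q,\kappa_0$. The embedding theorems and the Aubin--Lions and Ehrling lemmas, applied on $\Omega$, give for $|J|=1$ and $\eta>0$
\begin{align}
\|u\|_{L_{\infty,\infty}(J)}+\|\nabla u\|_{L_{p,\infty}(J)}&\le C\|u\|_{\E_{p,q}(J)},\label{emb}\\
\|\one_{B_\rho}(u,\nabla u)\|_{L_{p,q}(J)}&\le\eta\|u\|_{\E_{p,q}(J)}+C_{\eta,\rho}\|\one_{B_\rho}u\|_{L_{2,2}(J)} .\label{ehr}
\end{align}

The next lemma is Hopf's extension, carried out in the reference domain as in \cite{MT}.

\begin{lem}\label{lem:ext}
Let $h\in\HH$. There is a solenoidal field $a$ in $Q$ with $a|_{\Gamma_t}=h$ and $a=\varphi\nabla E$ for $|x|\ge R$. With $P_a=(1-\zeta_R)(\kappa\varphi\pd_1E-\varphi'E)$, it satisfies
\[
\CL a+\nabla P_a=0\quad\text{for }|x|\ge2R,\qquad\|a\|_\X+\|\nabla P_a\|_\ul\le C\|h\|_\HH .
\]
If $\Phi$ and $h$ are smooth and periodic, there is also a smooth periodic extension $a=a_0+a_1$ with these properties, except for the norm bound, such that $a_0$ is solenoidal and supported in $B_R$, and
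\begin{equation}\label{hopf}
\big\||a_0|\,|v|\big\|_2\le\tfrac14\|\nabla v\|_2\quad\text{if }v|_{\Gamma_t}=0,\qquad |\nabla^ja_1|\le C_*|\varphi(t)|(1+|x|)^{-2-j}\quad(j=0,1).
\end{equation}
The constant $C_*$ depends only on $\CB,R,M$.
\end{lem}

\begin{proof}
The field $\hat h-\varphi\nabla E$ has zero flux through $\Gamma$. For each $t$, solve the steady Stokes system with these boundary values inside $\CB$, and also in $\Omega\cap B_R$ with zero values on $\pd B_R$. Together, and extended by zero, the solutions form a solenoidal field $\hat a\in H^1_q(\R^3)$ with $\hat a\in H^2_q(\Omega\cap B_R)$. Then $\psi=-\curl(E*\hat a)\in H^2_{q,\loc}(\R^3)$ satisfies $\curl\psi=\hat a$. For a cut-off function $\theta\in C_0^\infty(B_R)$ that equals $1$ near $\Gamma$, put
\[
a_0=(\Phi_t)_*\big(\theta\hat a+\nabla\theta\times\psi\big),\qquad a_1=\varphi\,(\Phi_t)_*\nabla E,\qquad a=a_0+a_1.
\]
The maps $\hat h\mapsto\hat a,\psi$ are linear and independent of $t$, so the first assertion follows.

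For smooth $h$, choose $\theta$ supported in $\{\dist(\cdot,\Gamma)\le\eta\}$ with $|\nabla\theta|\le\eta/\dist(\cdot,\Gamma)$. Then $|a_0\circ\Phi_t|\le C_h\eta/\dist(\cdot,\Gamma)$. Hardy's inequality near $\Gamma$ gives \eqref{hopf} for small $\eta$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Solutions to the nonlinear problem}

A solution with $u\in\X$ and $\|\nabla\fp\|_\ul<\infty$ is called \emph{strong}. Pressures are identified up to functions of time.

\begin{thm}\label{thm:strong}
Assume \eqref{M}. There are $\varepsilon,C>0$, depending only on $\CB,R,M,p,q,\kappa_0$, with the following property. If $0\le\kappa\le\kappa_0$ and $\|f\|_\Y+\|h\|_\HH\le\varepsilon$, then \eqref{NS} has a strong solution, defined for all $t\in\R$, with
\[
\|u\|_\X+\|\nabla\fp\|_\ul\le C\big(\|f\|_\Y+\|h\|_\HH\big).
\]
It is the only strong solution with $\|u\|_\X\le C\varepsilon$. If $\Phi$, $f$ and $h$ are $T$-periodic, then so is $(u,\fp)$, and there is no other $T$-periodic strong solution of any size.
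\end{thm}

For large data we use the following class. Let $\CO=\{|x|>R\}$.

\begin{dfn}\label{dfn}
A $T$-periodic pair $(u,\fp)$ is a \emph{suitable weak solution in $\CO$} if
\[
u\in L_\infty(\T;L_2(\CO)+L_6(\CO))\cap L_2(\T;L_6(\CO)),\quad\nabla u\in L_2(\CO\times\T),\quad\fp\in L_{3/2,\loc}(\CO\times\T),
\]
if the differential equations in \eqref{NS} hold with $f=0$ in the sense of distributions, and if
\begin{equation}\label{lei}
2\iint|\nabla u|^2\phi\le\iint|u|^2(\pd_t\phi+\Delta\phi-\kappa\pd_1\phi)+(|u|^2+2\fp)\,u\cdot\nabla\phi
\end{equation}
for all $0\le\phi\in C_0^\infty(\CO\times\R)$.
\end{dfn}

The conditions on $u$ hold in the usual class of periodic weak solutions, where $\nabla u\in L_2$, $u_S\in L_6$ and $u_\perp\in L_\infty(\T;L_2)$. A periodic strong solution is suitable if $f$ is supported in $B_R$.

\begin{thm}\label{thm:weak}
There is $\varphi_0>0$, depending only on $\CB,R,M$, with the following property. Let $\kappa\ge0$, and let $\Phi,f,h$ be $T$-periodic. Assume that $h$ is smooth with $\sup|\varphi|\le\varphi_0$, and that $f\in L_{p,q}(0,T)$ is supported in $B_R$. Then there is a $T$-periodic pair $(u,\fp)$ with $\nabla u\in L_{2,2}(0,T)$ and
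\[
\one_{B_\rho}(\pd_tu,\nabla^2u,\nabla\fp)\in L_{3/2,\,9/8}(0,T)\quad\text{for all }\rho>0
\]
that satisfies the equations \eqref{NS} almost everywhere and $u|_{\Gamma_t}=h$. It is a suitable weak solution in $\CO$.
\end{thm}

The last theorem does not involve the body. We write $G_\kappa$ for the steady Oseen tensor and $\varphi(t)$ for the flux of $u$ through large spheres.

\begin{thm}\label{thm:far}
Let $(u,\fp)$ be a suitable weak solution in $\CO$. Then $u$ is smooth in $x$ for large $|x|$, and $\nabla^ju\to0$ as $|x|\to\infty$, uniformly in $t$, for every $j\ge0$. If $\kappa>0$, there are $b\in\R^3$ and $C>0$, depending on the solution, such that for large $|x|$ and all $t$
\begin{gather}
|u|\le Cw_0,\qquad|\nabla u|\le Cw_1,\label{far1}\\
|u_S-G_\kappa b-\varphi_S\nabla E|\le Cw_1\log|x|,\qquad|u_\perp-\varphi_\perp\nabla E|+|\nabla u_\perp|\le C|x|^{-3}.\label{far2}
\end{gather}
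If in addition $\varphi$ is constant, then $|\nabla u_\perp|\le C|x|^{-4}$.
\end{thm}

Since the Oseen tensor appears as the leading term, the rates in \eqref{far1} cannot be improved in general. Returning to a general viscosity, we obtain the following.

\begin{cor}\label{cor}
Let $\Phi$ be any smooth periodic motion as in Section~\ref{sec:ref}, and let $\kappa\ge0$. Consider \eqref{NS} with $f=0$ and no-slip conditions.
\begin{enumerate}
\item For all sufficiently large $\mu$ there is exactly one periodic strong solution.
\item If the volume of the body is constant, there is a periodic weak solution as in Theorem~\ref{thm:weak} for every $\mu>0$.
\end{enumerate}
If $\kappa>0$, these solutions satisfy \eqref{far1} and \eqref{far2} after the rescaling to $\mu=1$.
\end{cor}

\begin{proof}
The rescaling replaces $\Phi_t$, $\kappa$ and $h$ by $\Phi_{t/\mu}$, $\kappa/\mu$ and $\mu^{-1}h(\cdot,t/\mu)$. For $\mu\ge1$, condition \eqref{M} holds with the same $M$, and the new boundary data have norm $O(1/\mu)$ in $\HH$. So Theorem~\ref{thm:strong} applies for large $\mu$. If the volume is constant, then $\varphi=0$ and Theorem~\ref{thm:weak} applies. The last assertion follows from Theorem~\ref{thm:far}.
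\end{proof}

\begin{remark}\label{rem:limits}
For large data we do not prove regularity near the body, uniqueness, or a decay rate when $\kappa=0$, and we need the flux condition. The last two questions contain classical open problems on steady flow; see \cite[Chapter X]{Gal}. Moreover, \cite{ES} allows rougher boundaries and boundary data than we do, and forces that decay more slowly than those in $\Y$. We do not treat these cases.
\end{remark}

\subsection{The associated linear problem}

The existence theorems rest on the analysis of
\begin{equation}\label{lin}
\CL u+\nabla\fp=f,\quad\dv u=0\quad\text{in }Q,\qquad u|_{\Gamma_t}=h .
\end{equation}

\begin{thm}\label{thm:lin}
Assume \eqref{M} and $0\le\kappa\le\kappa_0$. For $f\in\Y$ and $h\in\HH$, problem \eqref{lin} has exactly one solution with $\|u\|_\E+\|\nabla\fp\|_\ul<\infty$, and
\[
\|u\|_\X+\|\nabla\fp\|_\ul\le C\big(\|f\|_\Y+\|h\|_\HH\big).
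\]
If $\Phi,f,h$ are $T$-periodic, so is the solution. If in addition $h=0$, then
\begin{equation}\label{enid}
\int_0^T\!\!\int_{\Omega_t}|\nabla u|^2=\int_0^T\!\!\int_{\Omega_t}f\cdot u .
\end{equation}
\end{thm}

\section{The Oseen problem in a moving domain}\label{sec:lin}

\subsection{Estimates in the whole space}

Let $K(\cdot,\tau)$ be the kernel of $\mathrm e^{\tau(\Delta+\kappa\pd_1)}\mathbb P$, where $\mathbb P$ is the Helmholtz projection on $\R^3$. The classical bounds for the unsteady Stokes tensor (see \cite[Section VIII.3]{Gal}) read
\[
|\nabla^jK(x,\tau)|\le C_jD(x,\tau)^{-(3+j)/2},\qquad D(x,\tau):=|x+\kappa\tau e_1|^2+\tau .
\]
We have $G_\kappa=\int_0^\infty K\dd\tau$, and we set
\[
\CK g(x,t)=\int_0^\infty\!\!\int_{\R^3}K(x-y,\tau)g(y,t-\tau)\dd y\dd\tau .
\]
We shall use the following standard representation. Let $z\in L_\infty(-\infty,t_1;L_r(\R^3))$, $1<r<\infty$, be solenoidal, and let $\CL z+\nabla P=g$, where $g$ is locally integrable in time with values in $L_2(\R^3)$. Then
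\begin{equation}\label{rep}
z=\CK g
\end{equation}
wherever the integral converges absolutely. Indeed, Duhamel's formula holds for $\curl z$, hence for $z$, and the contribution of $z(t_0)$ tends to zero uniformly as $t_0\to-\infty$.

Part (c) of the next lemma is a form of the estimates of Eiter and Kyed~\cite{EK}.

\begin{lem}\label{lem:ker}
Let $j\ge0$.
\begin{enumerate}
\item[(a)] $\int_0^\infty D(x,\tau)^{-(3+j)/2}\dd\tau\le C_jk_j(x)$.
\item[(b)] Put $c_{i,j}(x)=(1+D(x,i))^{-(3+j)/2}$ for $i=0,1,\dots$. If $|y|\le r\le|x|-1$, $\tau>0$ and $|\tau-i|\le1$, then
\[
|\nabla^jK(x-y,\tau)|\le C_{r,j}\,c_{i,j}(x),\qquad\sum_{i\ge0}c_{i,j}(x)\le C_jw_j(x).
\]
\item[(c)] If $|x|\ge1$ and $g\in L_1(\T)$ has mean zero, then
\[
\Big|\int_0^\infty\nabla^jK(x,\tau)g(t-\tau)\dd\tau\Big|\le C_{j,T}|x|^{-3-j}\|g\|_{L_1(\T)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $D$ is a polynomial of degree at most two in $\tau$, we can compute
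\[
\int_0^\infty D(x,\tau)^{-3/2}\dd\tau=\frac{2}{|x|(1+2\kappa s(x))}\le\frac2{\omega(x)} .
\]
Apply \eqref{tri} to $x=(x+\kappa\tau e_1)-\kappa\tau e_1$. This gives $\omega(x)\le2\sqrt D+2\kappa D$, so $\sqrt D\ge c\,\ell(\omega(x))$. Hence (a) holds for all $j$.

(b) As $|x-y|\ge1$, the last bound gives $D(x-y,\tau)\ge c$. Therefore $1+D(x,i)\le C_rD(x-y,\tau)$, which is the first estimate. Also $D(x,\tau)\le C(1+D(x,i))$ for $i<\tau<i+1$. So the second estimate follows from (a), because $k_j\le Cw_j$ for $|x|\ge1$.

(c) Integrate by parts $N=4+j$ times, using periodic primitives of $g$ with mean zero. Since $\pd_\tau K=(\Delta+\kappa\pd_1)K$ and $D\ge c$, we have $|\pd_\tau^m\nabla^jK|\le CD^{-(3+j+m)/2}$. The terms at $\tau=0$ are thus $O(|x|^{-3-j})$. By (a), the remaining integral is at most $Ck_{j+N}(x)\le C|x|^{-1-(j+N)/2}=C|x|^{-3-j}$.
\end{proof}

The set $\{\omega\le\lambda\}$ lies in $B_\lambda$ and in a cylinder of length $2\lambda$ and radius $\sqrt{\lambda/\kappa}$. Its measure is therefore at most $C\lambda\ell(\lambda)^2$. So for nonincreasing $\alpha\ge0$,
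\begin{equation}\label{shell}
\int_{\lambda\le\omega<2\lambda}\alpha(\omega)\dd x\le C\alpha(\lambda)\,\lambda\,\ell(\lambda)^2 .
\end{equation}
Summing over dyadic shells, we find for $\Lambda>0$
\begin{equation}\label{ints}
\begin{aligned}
\int_{\omega<\Lambda}(k_1+k_0^2)&\le C\ell(\Lambda),&\qquad\kappa\int_{\omega<\Lambda}k_0^2&\le C\log(2+\Lambda),\\
\int_{\omega\ge\Lambda}k_1k_0^2&\le C\ell(\Lambda)\Lambda^{-2},&\int_{\omega\ge\Lambda}k_1^2k_0&\le C\Lambda^{-2}.
\end{aligned}
\end{equation}
In the same way $w_1\in L_2$. If $\kappa>0$, then also $k_1\in L_{7/5}$, and $w_0$ lies in weak $L_2$.

\begin{lem}\label{lem:conv}
Let $\alpha,\beta\ge0$ be nonincreasing, and let $0\le\Lambda\le\omega(x)/4$. Then
\begin{equation}\label{conv}
\big(\alpha(\omega)*\beta(\omega)\big)(x)\le\alpha(\Lambda)\int_{\omega<\Lambda}\beta(\omega)+\beta(\Lambda)\int_{\omega<\Lambda}\alpha(\omega)+2\int_{\omega\ge\Lambda}(\alpha\beta)(\omega),
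\end{equation}
where the first two terms are omitted if $\Lambda=0$. Moreover,
\begin{equation}\label{3G}
k_1(x-y)\,w_j(y)\le Cw_j(x)\big(k_1(x-y)+k_1(y)\big)\qquad(j=0,1).
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda_1=\omega(x-y)$ and $\lambda_2=\omega(y)$. By \eqref{tri}, $\max(\lambda_1,\lambda_2)\ge\omega(x)/4$. The regions $\lambda_2<\Lambda$ and $\lambda_1<\Lambda$ give the first two terms in \eqref{conv}. Elsewhere we use $\alpha(\lambda_1)\beta(\lambda_2)\le(\alpha\beta)(\lambda_1)+(\alpha\beta)(\lambda_2)$.

If $\lambda_1\le\lambda_2$, then $w_j(y)\le Cw_j(x)$, and \eqref{3G} follows. Let $\lambda_1>\lambda_2$. The function $\gamma_1(\lambda)/\gamma_j(1+\lambda)$ is decreasing for $j=0$ and comparable to $(1+1/\lambda)^2$ for $j=1$. Hence
\[
\gamma_1(\lambda_1)\gamma_j(1+\lambda_2)\le C\gamma_1(\lambda_2)\gamma_j(1+\lambda_1)\le Ck_1(y)w_j(x).\qedhere
\]
\end{proof}

The velocity bound in the next lemma is known; see \cite[Theorem VIII.4.4]{Gal}.

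\begin{lem}\label{lem:whole}
If $[F]_\infty\le w_0^2$ and $[\dv F]_p\le w_0w_1$ in $\R^3$, then $U=\CK\dv F$ satisfies $[U]_\infty\le Cw_0$ and $[\nabla U]_p\le Cw_1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:ker}(a) and Minkowski's inequality give
\[
[U]_\infty\le Ck_1*w_0^2,\qquad[\nabla U]_p\le Ck_1*(w_0w_1).
\]
Both convolutions are bounded, by \eqref{conv} with $\Lambda=0$ and \eqref{ints}. So let $\omega(x)\ge1$ and $\Lambda=\omega(x)/4$. From \eqref{conv} and \eqref{ints} we obtain
\[
(k_1*k_0^2)(x)\le C\gamma_1(\Lambda)\ell(\Lambda)+C\ell(\Lambda)\Lambda^{-2}\le C/\Lambda ,
\]
which is the bound for $U$.

For the gradient, put $r=\frac1{24}\min(\omega(x),1/\kappa)\le C\ell(\Lambda)$ and write $F=\zeta_rF+(1-\zeta_r)F$. On $B_{2r}$ we have $\omega(y)\le3r<\Lambda$, and so $\omega(x-y)\ge\Lambda$. In the first part we move both derivatives to $K$. This part then contributes at most
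\[
C\gamma_2(\Lambda)\int_{B_{2r}}|y|^{-2}\dd y\le C\gamma_2(\Lambda)\,r\le C\gamma_1(\Lambda).
\]
For the second part, $[\dv((1-\zeta_r)F)]_p\le C\beta(\omega)$ with $\beta(\lambda)=(\gamma_0\gamma_1)(\max(\lambda,r))$.

We claim that $\int_{\omega<\Lambda}\beta(\omega)\le C$. The set $\{\omega<r\}$ contributes at most $C$. By \eqref{shell}, a dyadic shell with $r\le\lambda\le\Lambda$ contributes at most $C(1+\kappa\lambda)^{-1/2}$. Either $r=\Lambda/6$ and there are at most three such shells, or $\kappa r=1/24$ and the sum is geometric. This proves the claim. Now \eqref{conv} and \eqref{ints} give $(k_1*\beta(\omega))(x)\le C\gamma_1(\Lambda)+C\Lambda^{-2}\le Cw_1(x)$.
\end{proof}

\subsection{Maximal regularity on bounded time intervals}

For volume-preserving motions, a result of the following type is due to Saal~\cite{Saal}. We need constants that are uniform under \eqref{M}.

\begin{lem}\label{lem:mr}
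Let $1<p_1,q_1<\infty$, $J=(t_0,t_0+\tau)$ and $g\in L_{p_1,q_1}(J)$. There is a unique solution $(v,\pi)$ of
\begin{equation}\label{hom}
\CL v+\nabla\pi=g,\qquad\dv v=0,\qquad v|_{\Gamma_t}=0
\end{equation}
on $J$ with $v(t_0)=0$, $v\in\E_{p_1,q_1}(J)$ and $\nabla\pi\in L_{p_1,q_1}(J)$. It satisfies
\[
\|v\|_{\E_{p_1,q_1}(J)}+\|\nabla\pi\|_{L_{p_1,q_1}(J)}\le C_{p_1,q_1,\tau}\|g\|_{L_{p_1,q_1}(J)} .
\]
If $g$ belongs to two of these spaces, the two solutions coincide.
\end{lem}

\begin{proof}
For $\kappa=0$ and a fixed exterior $C^3$ domain this is Solonnikov's theorem \cite{Sol}, in the form given in \cite{GHHSS}.

Consider the diffeomorphisms $\Psi$ that equal the identity outside $B_R$ and for which $\Psi-\mathrm{id}$ and $\Psi^{-1}-\mathrm{id}$ satisfy the $C^{3,1}$ bound implied by \eqref{M}. They form a compact set in $C^1$. Fix such a $\Psi$, and let $\Theta_t=\Phi_t\circ\Psi^{-1}$, $v=(\Theta_t)_*z$ and $\mathfrak q=\pi\circ\Theta_t$. Then \eqref{hom} becomes the Stokes system in $\Psi(\Omega)$ with force $(\Theta_t^{-1})_*g+\mathcal P(z,\mathfrak q)$. Here $\mathcal P$ is linear, and
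\[
|\mathcal P(z,\mathfrak q)|\le C\|\Phi_t-\Psi\|_{C^1}\big(|\nabla^2z|+|\nabla\mathfrak q|\big)+C\big(|z|+|\nabla z|\big).
\]
On an interval of length $\delta\le1$ with zero initial value, the last term is bounded in norm by $C\delta^{1/2}$ times the maximal regularity norm of $z$. Hence there is $\delta_\Psi>0$ such that a Neumann series solves the problem uniquely whenever $\|\Phi_{t_0}-\Psi\|_{C^1}<\delta_\Psi$ and $\tau\le\delta_\Psi$. By compactness, the lemma holds for all $t_0$ and all $\tau\le\delta$, with uniform $\delta$ and $C$. For two pairs of exponents and small $\delta$, the series converges in both spaces. This gives the last assertion.

It remains to continue a solution $v$ from $(t_0,t_1)$ to $(t_0,t_1+\delta/2)$. Let $\chi(t)$ be a smooth function that equals $1$ for $t\le t_1-\delta/2$ and vanishes for $t\ge t_1$. Add to $\chi v$ the solution with force $(1-\chi)g-\chi'v$ that starts from zero at time $t_1-\delta/2$. Finitely many such steps complete the proof.
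\end{proof}

\subsection{Estimates that are uniform in time}

The following proposition replaces the smallness of the deformation.

\begin{prop}\label{prop}
Let $g$ be supported in $\overline{B_{2R}}$ with $\|g\|_\ul<\infty$. Then \eqref{hom} has exactly one solution on $\R$ with $\|v\|_\E+\|\nabla\pi\|_\ul<\infty$, and
\[
\|v\|_\X+\|\nabla\pi\|_\ul\le C\|g\|_\ul .
\]
With a suitable normalization of $\pi$, we have for $|x|\ge3R$ and $j\ge0$
\begin{equation}\label{pw}
[\nabla^jv]_\infty\le C_jw_j\|g\|_\ul,\qquad[\nabla^j\pi]_2\le C_j|x|^{-2-j}\|g\|_\ul .
\end{equation}
\end{prop}

\begin{proof}
We first prove an a priori estimate. Let $m_1\in\mathbb Z$ and $I_m=(m-1,m)$. Let $(v,\pi)$ be a solution on $(-\infty,m_1)$ for which the sequence
\[
e_m=\|v\|_{\E_{p,q}(I_m)}+\|\nabla\pi\|_{L_{p,q}(I_m)}\qquad(m\le m_1)
\]
is bounded. Put $g_m=\|g\|_{L_{p,q}(I_m)}$. For a positive integer $L$, to be chosen later, we use the norm
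\[
|e|_L=\sup_{m\le m_1}\Big(\sum_{i=m-L+1}^me_i^2\Big)^{1/2}
\]
on sequences, and we set $N=|e|_L+|g|_L<\infty$. Shifts to the past do not increase this norm. No constant in Steps 1--3 depends on $L$ or $m_1$.

\emph{Step 1: the far field.} By \eqref{cut}, $\CC_Rv$ solves the Oseen system in $\R^3$ with force $\tilde g=(1-\zeta_R)g+\CR_R(v,\pi)$. This force is supported in $\overline{B_{2R}}$, and $\|\tilde g\|_{L_2(I_m;L_1)}\le C(e_m+g_m)$. For $|x|\ge3R$, \eqref{rep} gives $v=\CK\tilde g$. Up to a function of time, $\pi=E*\dv\tilde g$ there. By Lemma~\ref{lem:ker}(b),
\begin{equation}\label{step1}
\begin{aligned}
\sup_{t\in I_m}|\nabla^jv(x,t)|&\le C\sum_{i\ge0}c_{i,j}(x)(e_{m-i}+g_{m-i}),\\
\|\nabla^j\pi(x,\cdot)\|_{L_2(I_m)}&\le C|x|^{-2-j}(e_m+g_m).
\end{aligned}
\end{equation}
Together with \eqref{emb}, this yields for every $m\le m_1$
\begin{equation}\label{window}
\|v(x,\cdot)\|_{L_2(m-2L,m)}\le Cw_0(x)N\quad(x\in\R^3),\qquad\|\pi(x,\cdot)\|_{L_2(m-2L,m)}\le C|x|^{-2}N\quad(|x|\ge3R).
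\end{equation}

\emph{Step 2: reduction to a local norm.} Multiply $(v,\pi)$ by a function of time that vanishes at $m-2$ and equals $1$ on $I_m$. Lemma~\ref{lem:mr} gives
\[
e_m\le C\big(g_m+g_{m-1}+\|v\|_{L_{p,q}(I_m)}+\|v\|_{L_{p,q}(I_{m-1})}\big).
\]
We have $\|c_{i,0}\|_q\le C(1+i)^{-3/2+3/(2q)}$, which is summable because $q>3$. For fixed $i$, the norm $\|c_{i,0}\|_{L_q(|x|>\rho)}$ tends to zero as $\rho\to\infty$, uniformly in $\kappa\le\kappa_0$. Hence $\sigma_\rho:=\sum_i\|c_{i,0}\|_{L_q(|x|>\rho)}\to0$ uniformly in $\kappa$.

Let $\rho\ge3R$ and $n_m=\|v\|_{L_2(B_\rho\times I_m)}$. We use \eqref{step1} outside $B_\rho$ and \eqref{ehr} inside, and obtain
\[
|e|_L\le C|g|_L+C(\sigma_\rho+\eta)N+C_{\eta,\rho}|n|_L .
\]
Fixing $\rho$ large and $\eta$ small, we arrive at
\begin{equation}\label{step2}
N\le C\big(|g|_L+|n|_L\big).
\end{equation}

\emph{Step 3: the energy on a long window.} Let $r\ge\rho$. Since $v$ vanishes on $\Gamma_t$, the motion of the boundary does not appear in the identity
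\begin{equation}\label{locen}
\frac12\frac{\mathrm d}{\mathrm dt}\int\zeta_r|v|^2+\int\zeta_r|\nabla v|^2=\int\Big(\tfrac12|v|^2(\Delta\zeta_r-\kappa\pd_1\zeta_r)+\pi\,v\cdot\nabla\zeta_r+\zeta_r\,g\cdot v\Big).
\end{equation}
Multiply it by the function of time that rises linearly from $0$ to $1$ on $(m-2L,m-L)$ and equals $1$ afterwards. Then integrate over $(m-2L,m)$. The term at time $m$ is nonnegative. We have $\int_{B_{2r}}w_0^2\le Cr$, and $\kappa\int_{B_{2r}}w_0^2\le C\log r$ by \eqref{ints}. Thus \eqref{window} gives
\[
\int_{m-L}^m\int_{B_\rho}|\nabla v|^2\le C\Big(\frac rL+\frac{\log r}r\Big)N^2+C|g|_LN .
\]
The field $v$ vanishes on the body, whose volume is bounded below. By Poincar\'e's inequality, $|n|_L^2$ therefore obeys the same bound. Insert this into \eqref{step2}, and choose first $r$ and then $L$ large. We obtain $N\le C|g|_L$. As $L$ is now fixed,
\begin{equation}\label{apriori}
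\sup_{m\le m_1}e_m\le C\sup_{m\le m_1}g_m .
\end{equation}

\emph{Step 4: conclusion.} Uniqueness follows from \eqref{apriori}. For existence, use Lemma~\ref{lem:mr} to solve the problem on $(-i,\infty)$ with zero initial value, and extend the solution by zero to the past. Estimate \eqref{apriori} applies for every $m_1$. So a subsequence converges weakly on bounded intervals to a solution on $\R$ with the same bound. Finally, \eqref{step1} gives \eqref{pw}, and together with \eqref{emb} it gives the bound in $\X$.
\end{proof}

\subsection{The full linear problem}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $f=\dv F$ for $|x|>R$, and put $F_1=(1-\zeta_R)F$. Then $f-\dv F_1$ is supported in $\overline{B_{2R}}$. Let $U=\CK\dv F_1$ and $P=\Delta^{-1}\dv\dv F_1$, so that $\CL U+\nabla P=\dv F_1$ in $\R^3$.

By Lemma~\ref{lem:whole}, $U$ has the decay required in $\X$. In particular $U\in L_\infty(\R;L_q(\R^3))$. A cut-off in time and maximal regularity for the heat equation then give $\|U\|_\X+\|\nabla P\|_\ul\le C\|f\|_\Y$.

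With $a$ and $P_a$ from Lemma~\ref{lem:ext}, we set
\[
u=a+\CC_RU+v,\qquad\fp=P_a+(1-\zeta_R)(P-\bar P)+\pi .
\]
By \eqref{cut}, problem \eqref{lin} becomes \eqref{hom} with
\[
g=f-(1-\zeta_R)\dv F_1-\CR_R(U,P)-\CL a-\nabla P_a .
\]
This force is supported in $\overline{B_{2R}}$, and $\|g\|_\ul\le C(\|f\|_\Y+\|h\|_\HH)$. Proposition~\ref{prop} now gives existence, uniqueness and the estimate. Periodicity follows from uniqueness.

Let the data be periodic and $h=0$. We have $P\in L_\infty(\R;L_2)$ because $w_0^2\in L_2$. With \eqref{pw}, this shows that $\fp$ is square integrable on $\{|x|>3R\}\times\T$, up to a function of time. Integrate \eqref{locen} for $(u,\fp)$ over a period. The terms with derivatives of $\zeta_r$ are $O(r^{-1/2})$, and $f\cdot u$ is integrable. Letting $r\to\infty$, we obtain \eqref{enid}.
\end{proof}

\section{Existence of solutions to the nonlinear problem}\label{sec:nonlin}

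\subsection{Strong solutions}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For solenoidal $v$ we have $v\cdot\nabla u=\dv(u\otimes v)$. So \eqref{emb} and the definition of the norms give
\[
\|v\cdot\nabla u\|_\Y\le C\|v\|_\X\|u\|_\X .
\]
Map a solenoidal $v\in\X$ to the solution of \eqref{lin} with force $f-v\cdot\nabla v$. By Theorem~\ref{thm:lin}, this is a contraction of a ball of radius $C\varepsilon$ into itself if $\varepsilon$ is small. Its fixed point satisfies the stated estimate. For periodic data the map preserves periodicity, so the fixed point is periodic.

Let $u'$ be another $T$-periodic strong solution. Then $v=u'-u$ solves \eqref{lin} with zero boundary values and force $-u'\cdot\nabla v-v\cdot\nabla u\in\Y$. We use \eqref{enid}, integration by parts, the bound $|u|\le C\varepsilon/(1+|x|)$, and Hardy's inequality $\||x|^{-1}v\|_2\le2\|\nabla v\|_2$. They give
\[
\int_0^T\|\nabla v\|_2^2\dd t=\int_0^T\!\!\int(v\cdot\nabla v)\cdot u\le C\varepsilon\int_0^T\|\nabla v\|_2^2\dd t .
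\]
Hence $v=0$ if $\varepsilon$ is small.
\end{proof}

\subsection{Weak solutions for large data}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
In this proof, constants may depend on the data. They depend on the index $n$ below only where indicated. Let $a=a_0+a_1$ be as in \eqref{hopf}, and let $\varphi_0=1/(24C_*)$. Set
\[
P=P_a-\tfrac12(1-\zeta_R)|a|^2,\qquad g=f-\CL a-a\cdot\nabla a-\nabla P .
\]
Since $a$ is a gradient for $|x|\ge R$, the force $g$ is supported in $\overline{B_{2R}}$. We look for a solution of the form $u=a+v$, $\fp=P+\pi$.

\emph{Step 1: approximation.} Let $J_n$ be a space-time mollifier of width $1/n$, where $n\ge2R$. For solenoidal $v$ on $\R^3\times\T$ put
\[
b_n(v)=J_nv-\CC_nJ_nv .
\]
This field is solenoidal, is supported in $\overline{B_{2n}}$, and equals $J_nv$ in $B_n$. By scaling, $b_n$ is bounded in $L_{r_1}(\T;L_{r_2}(\R^3))$ uniformly in $n$, for $1\le r_1\le\infty$ and $1<r_2<\infty$. Also $\|b_n(v)\|_{L_\infty}\le C_n\|v\|_{L_2(B_{2n+1}\times\T)}$. For $\theta\in[0,1]$ we consider the periodic problem \eqref{hom} with force $\theta g_n(v)$, where
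\[
g_n(v)=g-\zeta_n(a\cdot\nabla v+v\cdot\nabla a)-b_n(v)\cdot\nabla v .
\]

Proposition~\ref{prop} applies with $n$ in place of $R$. It turns this problem into a fixed-point equation $v=\theta S_n(v)$ in the space of periodic solenoidal $v\in\E$ that vanish on $\Gamma_t$. The map $S_n$ is continuous and compact by the Aubin--Lions lemma.

Let $v=\theta S_n(v)$, and apply \eqref{enid}. The term with $b_n$ vanishes. By \eqref{hopf} and Hardy's inequality,
\[
\Big|\int\zeta_n(a\cdot\nabla v+v\cdot\nabla a)\cdot v\Big|\le\Big|\int(v\cdot\nabla v)\cdot a_0\Big|+6C_*\varphi_0\|\nabla v\|_2^2\le\tfrac12\|\nabla v\|_2^2 .
\]
Therefore
\begin{equation}\label{dir}
\int_0^T\big(\|\nabla v\|_2^2+\|v\|_6^2\big)\dd t\le C .
\end{equation}
It follows that $\|b_n(v)\|_{L_\infty}\le C_n$. Proposition~\ref{prop} and \eqref{ehr} then give $\|v\|_\E\le C_n$. By Schaefer's fixed-point theorem, there is a solution $(v_n,\pi_n)$ for $\theta=1$.

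\emph{Step 2: a bound that is uniform in time.} We use Heywood's device~\cite{Hey} of subtracting an initial value with finite Dirichlet integral. By \eqref{dir}, there is a time $t_n$ such that $V_n=v_n(t_n)$ satisfies $\|\nabla V_n\|_2+\|V_n\|_6\le C$. Put
\[
\tilde v(t)=(\Phi_t\circ\Phi_{t_n}^{-1})_*V_n .
\]
This field is solenoidal, vanishes on the body, and equals $V_n$ outside $B_R$. Moreover, $\|\nabla\tilde v\|_2+\|\pd_t\tilde v\|_2+\|\tilde v-V_n\|_2\le C$.

By \eqref{pw} and the equation, $\nabla^2v_n$, $\nabla\pi_n$ and $\pd_tv_n$ belong to $L_{2,2}(0,T)$. So $z=v_n-\tilde v$ is continuous with values in $L_2$, $z(t_n)=0$, and we may test the equation with $z$. The convective term satisfies
\[
\Big|\int(b_n(v_n)\cdot\nabla v_n)\cdot z\Big|=\Big|\int(b_n(v_n)\cdot\nabla\tilde v)\cdot z\Big|\le C\|b_n(v_n)\|_6\big(\|z\|_2+\|\nabla z\|_2\big).
\]
Let $\beta=1+\|g\|_2+\|\nabla v_n\|_2+\|b_n(v_n)\|_6$, which is bounded in $L_2(\T)$. We have $\|\nabla z\|_2\le C\beta$ and $\|a\cdot\nabla v_n\|_2+\|v_n\cdot\nabla a\|_2\le C\beta$. Hence
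\[
\frac{\mathrm d}{\mathrm dt}\|z\|_2^2\le C\beta^2+C\beta\|z\|_2 ,
\]
and Gronwall's lemma bounds $\|z\|_2$ on $(t_n,t_n+T)$. Thus $z_n=v_n-V_n$ is bounded in $L_\infty(\T;L_2)\cap L_2(\T;H^1_2)$. By interpolation, it is also bounded in $L_6(\T;L_{18/7})$ and in $L_{10/3}(\R^3\times\T)$.

\emph{Step 3: the pressure.} Let $\chi(t)$ be smooth, with $\chi(-T)=0$ and $\chi=1$ on $[0,T]$. Then $(\chi v_n,\chi\pi_n)$ solves \eqref{hom} on $(-T,T)$ with zero initial value. Its force is the sum of
\[
-\chi b_n(z_n)\cdot\nabla v_n,\qquad-\chi b_n(V_n)\cdot\nabla v_n,\qquad\chi g-\chi\zeta_n(a\cdot\nabla v_n+v_n\cdot\nabla a),\qquad\chi'v_n .
\]
These terms are bounded in $L_{3/2,9/8}$, $L_{2,3/2}$, $L_{2,2}$ and $L_{2,6}$, respectively. Each of them also belongs to $L_{p,q}$, so we may apply Lemma~\ref{lem:mr} to each term and add the solutions. It follows that $\one_{B_\rho}(\pd_tv_n,\nabla^2v_n,\nabla\pi_n)$ is bounded in $L_{3/2,9/8}(0,T)$ for every $\rho$. Normalize $\pi_n$ to have mean zero on $A_R$. By Sobolev's inequality, $\pi_n$ is then bounded in $L_{3/2}$ on bounded subsets of $Q$.

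\emph{Step 4: the limit.} By the Aubin--Lions lemma and the local $L_{10/3}$ bound, a subsequence satisfies $v_n\to v$ in $L_{3,\loc}(\R^3\times\T)$. Then also $b_n(v_n)\to v$ in this space. We may assume that $\pi_n\rightharpoonup\pi$ in $L_{3/2,\loc}$, and that the other bounded quantities converge weakly.

In $B_n$, the pair $u_n=a+v_n$, $\fp_n=P+\pi_n$ satisfies
\[
\CL u_n+(a+b_n(v_n))\cdot\nabla u_n+\nabla\fp_n=f+(b_n(v_n)-v_n)\cdot\nabla a .
\]
So the limit solves \eqref{NS} and belongs to the stated spaces. To obtain \eqref{lei}, test this equation with $2\phi u_n$. The term $\iint|\nabla u_n|^2\phi$ is lower semicontinuous, and all other terms converge. The condition at infinity follows from Theorem~\ref{thm:far}.
\end{proof}

\section{Pointwise decay of weak solutions}\label{sec:far}

We use the following form of the Caffarelli--Kohn--Nirenberg theorem \cite{CKN}; see \cite[Lemma 2.2]{ESS}. There are absolute constants $\varepsilon_*,C_j>0$ with the following property. If $(u,\fp)$ is a suitable weak solution of the Navier--Stokes equations with $\kappa=0$ and $f=0$ in $Q_r=B_r\times(-r^2,0)$, then
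\begin{equation}\label{ckn}
r^{-2}\iint_{Q_r}\big(|u|^3+|\fp|^{3/2}\big)<\varepsilon_*\qquad\Longrightarrow\qquad\sup_{Q_{r/2}}|\nabla^ju|\le C_jr^{-1-j}\quad(j\ge0).
\end{equation}

We also need a comparison principle.

\begin{lem}\label{lem:comp}
Let $Y_1$ and $Y_2$ be Lebesgue spaces or weighted $L_\infty$ spaces on $\R^3$. Let $\CA$ be an integral operator with nonnegative kernel whose norm on each of them is at most $1/2$. If $0\le m\le m_0+\CA m$ with $m\in Y_1$ and $0\le m_0\in Y_2$, then $m\in Y_2$.
\end{lem}

\begin{proof}
Iteration gives $m\le\sum_{i<N}\CA^im_0+\CA^Nm$. The sum converges in $Y_2$, and $\CA^Nm\to0$ almost everywhere along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Constants may now depend on the solution, on $T$ and on $\kappa$.

\emph{Step 1: regularity at large distances.} Split $u$ into $u\one_{|u|\le1}$ and $u\one_{|u|>1}$. The first part lies in $L_\infty(\T;L_6)$. The second lies in $L_\infty(\T;L_2)\cap L_2(\T;L_6)\subset L_3(\T;L_3)$. By the Calder\'on--Zygmund theorem,
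\[
\pi:=-\Delta^{-1}\dv\dv(\one_\CO\, u\otimes u)\in L_{3/2}(\T;L_{3/2}+L_3).
\]
Hence, for each fixed $r$, the integral of $|u|^3+|\pi|^{3/2}$ over $B_r(x)\times\T$ tends to zero as $|x|\to\infty$.

The function $H=\fp-\pi$ is harmonic in $\CO$ for almost every $t$. For $\psi\in C^\infty(\T)$, let $H_\psi=\int_\T\psi H\dd t$. By the mean value property, $\nabla H_\psi(x)$ equals the average of $\nabla H_\psi$ against a radial test function supported in $B_1(x)$. Insert the equation for $\nabla\fp$, and move all derivatives to $\psi$ and to this test function. This shows that $\nabla H_\psi(x)\to0$ as $|x|\to\infty$.

So the expansion of $H_\psi$ in spherical harmonics has no growing terms. Since $\psi$ is arbitrary, the same is true of $H(\cdot,t)$ for almost every $t$. After subtracting a function of time from $\fp$, we therefore have
\[
|H(x,t)|\le C|x|^{-1}\|H(\cdot,t)\|_{L_1(A_{2R})}\qquad(|x|\ge3R).
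\]
Consequently, for every $r>0$,
\[
\int_\T\int_{B_r(x)}\big(|u|^3+|\fp|^{3/2}\big)\to0\qquad\text{as }|x|\to\infty .
\]
A Galilean transformation removes the term $\kappa\pd_1u$. For each $r$, criterion \eqref{ckn} then applies around all points $(x,t)$ with $|x|$ large enough. As $r$ is arbitrary, $\nabla^ju\to0$ uniformly in $t$. This proves the first assertion. From now on let $\kappa>0$.

\emph{Step 2: a representation formula.} Fix $\rho_0\ge2R$ such that $u$ and all its spatial derivatives are bounded for $|x|\ge\rho_0/2$. There $\Delta\fp$ is bounded. So $\nabla\fp$ and $\pd_tu$ belong to $L_{3/2}(\T;L_{\infty,\loc})$, and $\varphi\in H^1_{3/2}(\T)$.

The field $u-\varphi\nabla E$ has zero flux, and $\CL(\varphi\nabla E)$ is a gradient. We apply \eqref{cut} and \eqref{rep} to $\CC_{\rho_0}(u-\varphi\nabla E)\in L_\infty(\T;L_6)$ and obtain
\begin{equation}\label{formula}
u=\varphi\nabla E+\CK g-\CK\dv F\quad(|x|\ge3\rho_0),\qquad F=(1-\zeta_{\rho_0})\,u\otimes u .
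\end{equation}
Here $g\in L_{3/2}(\T;L_2)$ is supported in $\overline{B_{2\rho_0}}$. The estimates in Step 3 show that the integrals converge absolutely. By Lemma~\ref{lem:ker}(b), the first two terms in \eqref{formula} are $O(w_0)$, and their gradients are $O(w_1)$. The same bounds hold for the contribution of $F$ or $\dv F$ from any bounded region.

\emph{Step 3: integrability.} For $|x|>\rho_0$, let $m(x)$ and $n(x)$ be the $L_\infty(\T)$ norms of $u(x,\cdot)$ and $\nabla u(x,\cdot)$. Let $\bar m(x)$ and $\bar n(x)$ be their $L_2(\T)$ norms. Extend these four functions by zero. Then $m$ and $n$ are bounded and tend to zero at infinity, $\bar n\in L_2$, and $\bar m\in L_6$ by Minkowski's inequality. For $\rho\ge3\rho_0$, let $\one_\rho$ be the indicator function of $\{|x|>\rho\}$.

We estimate $\CK\dv F$, where $\dv F=u\cdot\nabla u$ for $|y|>\rho$. For $|x-y|\ge1$, Lemma~\ref{lem:ker}(b) bounds the time integral by $Cw_0(x-y)\bar m(y)\bar n(y)$. For $|x-y|<1$, Lemma~\ref{lem:ker}(a) bounds it by $Ck_0(x-y)m(y)n(y)$. Hence
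\begin{equation}\label{ineq}
m\le C_\rho w_0+\CA_1m+\CA_2\bar m,
\end{equation}
where
\[
\CA_1\phi=C(\one_{B_1}k_0)*(\one_\rho n\phi),\qquad\CA_2\phi=Cw_0*(\one_\rho\bar n\phi),
\]
and $C$ does not depend on $\rho$.

The norm of $\CA_1$ on every $L_r$ is at most $C\|\one_\rho n\|_\infty$. Since $w_0$ lies in weak $L_2$, the weak Young inequality shows that the norm of $\CA_2$ on $L_3$ and $L_6$ is at most $C\|\one_\rho\bar n\|_2$. Both bounds tend to zero as $\rho\to\infty$. Note also that $w_0\in L_3\cap L_6$.

Apply Lemma~\ref{lem:comp} to \eqref{ineq} with $\CA=\CA_1$, $Y_1=L_\infty$ and $Y_2=L_6$. This gives $m\in L_6$. Now use $\bar m\le Cm$, and apply the lemma with $\CA=\CA_1+C\CA_2$, $Y_1=L_6$ and $Y_2=L_3$. This gives $m\in L_3$, and hence $m\in L_{7/2}$.

\emph{Step 4: the wake.} In \eqref{formula} we put one derivative on $K$, both for $u$ and for $\nabla u$. Lemma~\ref{lem:ker}(a) gives
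\[
m\le C_\rho w_0+\CA_3m,\qquad n\le C_\rho w_1+\CA_3n,\qquad\CA_3\phi=Ck_1*(\one_\rho m\phi).
\]
By H\"older's inequality and \eqref{3G},
\[
\CA_31\le C\|k_1\|_{7/5}\|\one_\rho m\|_{7/2},\qquad\CA_3w_j\le C\|k_1\|_{7/5}\|\one_\rho m\|_{7/2}\,w_j\quad(j=0,1).
\]
For large $\rho$, Lemma~\ref{lem:comp} applies with $Y_1=L_\infty$ and $Y_2=w_jL_\infty$. This proves \eqref{far1}.

\emph{Step 5: the expansion.} The time mean of \eqref{formula} is
\[
u_S=\varphi_S\nabla E+G_\kappa*g_S-\nabla G_\kappa*F_S .
\]
With $b=\int g_S\dd x$, the mean value theorem gives $G_\kappa*g_S=G_\kappa b+O(w_1)$. For $\Lambda=\omega(x)/4$, estimates \eqref{conv} and \eqref{ints} yield
\[
(k_1*k_0^2)(x)\le C\gamma_1(\Lambda)\log(2+\Lambda)+C\ell(\Lambda)\Lambda^{-2}\le Cw_1(x)\log|x| ,
\]
where we used $\ell(\Lambda)^2\le\Lambda/\kappa$. This is the first bound in \eqref{far2}.

For the oscillatory part, put $Z(x)=|x|^{-2}(1+|x|)^{-2}$. By Lemma~\ref{lem:ker}(a) and (c), we have for $j=0,1$ and large $|x|$
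\[
|\nabla^j(u_\perp-\varphi_\perp\nabla E)|\le C|x|^{-3-j}+C\,Z*[\nabla^jF_\perp]_\infty .
\]
Moreover, $Z*(1+|\cdot|)^{-\beta}\le C(1+|x|)^{-\beta}$ for $0\le\beta\le4$. The term $u_S\otimes u_S$ does not contribute to $F_\perp$. So \eqref{far1} gives, for large $|x|$,
\[
[F_\perp]_\infty\le C|x|^{-1}[u_\perp]_\infty,\qquad[\nabla F_\perp]_\infty\le C|x|^{-3/2}[u_\perp]_\infty+C|x|^{-1}[\nabla u_\perp]_\infty .
\]

We now iterate. From $u_\perp=O(|x|^{-1})$ we obtain $u_\perp=O(|x|^{-2})$, and then $u_\perp-\varphi_\perp\nabla E=O(|x|^{-3})$. From $\nabla u_\perp=O(|x|^{-3/2})$ we obtain $\nabla u_\perp=O(|x|^{-5/2})$, and then $\nabla u_\perp=O(|x|^{-3})$. If $\varphi_\perp=0$, then $u_\perp=O(|x|^{-3})$, and one more step gives $\nabla u_\perp=O(|x|^{-4})$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bab} K.~I. Babenko, On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, \emph{Math. USSR Sb.} 20 (1973), 1--25.
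\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{Eit21} T. Eiter, On the spatially asymptotic structure of time-periodic solutions to the Navier--Stokes equations, arXiv:2005.13268.
\bibitem{Eit22} T. Eiter, On the regularity of weak solutions to time-periodic Navier--Stokes equations in exterior domains, arXiv:2212.00429.
\bibitem{EG} T. Eiter and G.~P. Galdi, Spatial decay of the vorticity field of time-periodic viscous flow past a body, arXiv:2011.12579.
\bibitem{EK} T. Eiter and M. Kyed, Estimates of time-periodic fundamental solutions to the linearized Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 20 (2018), 517--529.
\bibitem{EKS} T. Eiter, M. Kyed and Y. Shibata, Periodic $L_p$ estimates by $\mathcal R$-boundedness: applications to the Navier--Stokes equations, arXiv:2204.11290.
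\bibitem{ES} T. Eiter and Y. Shibata, Viscous flow past a translating body with oscillating boundary, arXiv:2303.09592.
\bibitem{ESi} T. Eiter and A.~L. Silvestre, Representation formulas and far-field behavior of time-periodic incompressible viscous flow around a translating rigid body, arXiv:2402.12213.
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.
\bibitem{Far} R. Farwig, The stationary exterior 3D-problem of Oseen and Navier--Stokes equations in anisotropically weighted Sobolev spaces, \emph{Math. Z.} 211 (1992), 409--447.
\bibitem{FT} R. Farwig and K. Tsuda, Time periodic problem of the Navier--Stokes equations in an exterior domain with periodically moving boundary, arXiv:2608.28999.
\bibitem{Gal} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
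\bibitem{Gal21} G.~P. Galdi, Navier--Stokes flow past a rigid body that moves by time-periodic motion, arXiv:2104.14024.
\bibitem{GK} G.~P. Galdi and M. Kyed, Time-periodic solutions to the Navier--Stokes equations in the three-dimensional whole-space with a non-zero drift term: asymptotic profile at spatial infinity, arXiv:1610.00677.
\bibitem{GMR} G.~P. Galdi, B. Muha and A. Rado\v sevi\'c, On self-propulsion by oscillations in a viscous liquid, arXiv:2502.10009.
\bibitem{GS} G.~P. Galdi and A.~L. Silvestre, Existence of time-periodic solutions to the Navier--Stokes equations around a moving body, \emph{Pacific J. Math.} 223 (2006), 251--267.
\bibitem{GSo} G.~P. Galdi and H. Sohr, Existence and uniqueness of time-periodic physically reasonable Navier--Stokes flow past a body, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 363--406.
\bibitem{GHHSS} M. Geissert, M. Hess, M. Hieber, C. Schwarz and K. Stavrakidis, Maximal $L^p$-$L^q$-estimates for the Stokes equation: a short proof of Solonnikov's theorem, \emph{J. Math. Fluid Mech.} 12 (2010), 47--60.
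\bibitem{Hey} J.~G. Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, \emph{Indiana Univ. Math. J.} 29 (1980), 639--681.
\bibitem{His} T. Hishida, Spatial pointwise behavior of time-periodic Navier--Stokes flow induced by oscillation of a moving obstacle, arXiv:2203.14778.
\bibitem{IW} A. Inoue and M. Wakimoto, On existence of solutions of the Navier--Stokes equation in a time dependent domain, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 24 (1977), 303--319.
\bibitem{MT} T. Miyakawa and Y. Teramoto, Existence and periodicity of weak solutions of the Navier--Stokes equations in a time dependent domain, \emph{Hiroshima Math. J.} 12 (1982), 513--528.
\bibitem{Mor} H. Morimoto, On existence of periodic weak solutions of the Navier--Stokes equations in regions with periodically moving boundaries, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 18 (1971).
\bibitem{Saal} J. Saal, Maximal regularity for the Stokes system on noncylindrical space-time domains, \emph{J. Math. Soc. Japan} 58 (2006), 617--641.
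\bibitem{Sal} R. Salvi, On the existence of periodic weak solutions on the Navier--Stokes equations in exterior regions with periodically moving boundaries, in \emph{Navier--Stokes Equations and Related Nonlinear Problems}, Plenum, 1995, 63--73.
\bibitem{Sol} V.~A. Solonnikov, Estimates for solutions of nonstationary Navier--Stokes equations, \emph{J. Soviet Math.} 8 (1977), 467--529.
\end{thebibliography}

\end{document}
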